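\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\coinf}{C_0^\infty}
\newcommand{\WF}{\mathrm{WF}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Pure Hadamard states of arbitrarily short range]{Pure Hadamard states of arbitrarily short range for Dirac fields on globally hyperbolic spacetimes}
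\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard states, Dirac equation, pseudodifferential calculus, chiral fields, Reeh--Schlieder property}
\subjclass[2020]{81T20, 35S05, 35Q41, 19K56}

\begin{abstract}
On any smooth spacelike Cauchy surface of any globally hyperbolic spin spacetime, we construct pure Hadamard states for Dirac fields whose covariances are pseudodifferential projections supported in a prescribed neighborhood of the diagonal. For chiral fields, we show that this is possible for all neighborhoods if and only if the bundles twisting the left and right handed components are stably isomorphic. We also prove that pure Hadamard states for Dirac fields can be prescribed locally, and that a generic one has the Reeh--Schlieder property for all open sets.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{States of quantum fields on curved spacetimes}
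A free quantum field on a globally hyperbolic spacetime has a canonical algebra, but in general no canonical state. The place of the vacuum is taken by the class of \emph{Hadamard states}, which since the work of Radzikowski \cite{Ra} is defined by a condition on the wavefront set of the two-point functions.

This condition determines the two-point functions modulo smooth kernels, in terms of the local geometry. Positivity and purity are on the contrary exact conditions. They are usually obtained from the spectral theory of an operator on a whole Cauchy surface, and this step gives no control on the distance over which the field is correlated. It is natural to ask whether a global step is needed at all.

\subsection{Hadamard states for Dirac fields}
The algebra of the Dirac field was constructed by Dimock \cite{Di}, and the microlocal Hadamard condition for it is due to Hollands \cite{Ho}. In this paper \emph{state} always means gauge invariant quasi-free state. Such a state is given by two operators $c^\pm\geq0$ with $c^++c^-=1$, acting on square integrable Cauchy data on a Cauchy surface $\Sigma$. It is pure if and only if $c^\pm$ are projections.

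The closest earlier work is by G\'erard and Stoskopf. Their main result \cite[Thm.~6.9]{GS} is a pseudodifferential construction of pure Hadamard states. They assume that the dimension is even and that, up to a conformal factor, the metric, the Cauchy surface and the mass satisfy hypotheses of \emph{bounded geometry}. Their projections are corrections of the spectral projections of the Dirac Hamiltonian. Related constructions are given in \cite{GS2} for asymptotically static spacetimes, and by Capoferri and Murro \cite{CM} for four dimensional spacetimes with compact Cauchy surfaces.

On general spacetimes, existence of Hadamard states follows from the deformation argument of \cite{FNW}, see Murro and Volpe \cite{MV} and, for pure states, \cite[Thm.~7.2]{GS}. Another proof, by Islam and Strohmaier \cite{IS} and Fewster and Strohmaier \cite{FS}, starts from Feynman propagators.

Less is known about the correlations that a Hadamard state can have. For the massive scalar field, Sanders \cite{Sa2} constructed Hadamard states which are separable between two given regions and, in Minkowski spacetime, between any two regions of a time slice at distance greater than a given $R>0$. For Dirac fields, D'Antoni and Hollands \cite{DHo} proved the split property, which yields normal product states.

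At the other extreme is the \emph{Reeh--Schlieder property}, which says that the algebra of every nonempty open set generates the GNS space from the cyclic vector. It is known for ground and thermal states on stationary spacetimes \cite{St}, and for analytic Hadamard states of scalar fields \cite{SVW,GW}. On a general smooth spacetime, deformation gives it for one region chosen in advance \cite{Sa1,Da}. Sanders \cite{Sa1} obtained states with the full property that need not be Hadamard, and left open the question of how many Hadamard states have it.

\subsection{Content of this paper}
We remove from the construction of \cite{GS} all assumptions on the dimension, the geometry at infinity and the mass, and we strengthen its conclusion. Let $\dim M=1+d\geq2$, let $\Sigma$ be any smooth spacelike Cauchy surface, with future unit normal $n$, and let $\cU$ be any neighborhood of the diagonal in $\Sigma\times\Sigma$. Our main result, Theorem \ref{main}, gives a \emph{pure} Hadamard state with
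\[
c^\pm=W\,\frac{1\pm\ii\gamma(n)}{2}\,W^*,\qquad \supp c^\pm\subset\cU .
\]
Here $W$ is a product of $d+1$ unitary pseudodifferential operators, each acting independently in disjoint small open sets. The number $d+1$ is optimal. Thus the correlations on $\Sigma$ vanish identically beyond a distance which is as small as one likes and may shrink at infinity. To our knowledge this is new even in Minkowski spacetime. Since there is no reference geometry, all our symbol estimates are local.

We then determine exactly when short range is possible for \emph{chiral} fields, whose left and right handed components are twisted by bundles $V_L$ and $V_R$. Pure Hadamard states always exist, and so do Hadamard states of arbitrarily short range. By Theorem \ref{chiral}, the two properties can be combined if and only if
\[
V_L\oplus\cc^l\simeq V_R\oplus\cc^l\quad\hbox{for some }l .
\]
In dimension four this means that the ranks and the integral first Chern classes agree. In particular the main theorem fails for a single Weyl field.

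Two further results describe the possible correlations. Theorem \ref{glue} shows that arbitrary Hadamard states, given near disjoint compact proper subsets of $\Sigma$, are restrictions of one pure Hadamard state without correlations between these sets. Theorem \ref{RS} shows that on every globally hyperbolic spin spacetime a generic pure Hadamard state has the full Reeh--Schlieder property. This answers the analog of the question of \cite{Sa1} for pure quasi-free fermionic states.

The proofs use several known ideas. The approximate projections in Subsect.~\ref{sec-approx} are a symbolic version of those in \cite{GS,Sj}. Rotating them to $\frac12(1\pm\ii\gamma(n))$ is a Foldy--Wouthuysen transformation \cite{FW,Co}, which we implement with Kato's generator \cite{Ka}. The main point is to cut this transformation into local pieces which are exactly unitary. This step is modeled on the fragmentation of diffeomorphisms \cite{Ba} and on the decomposition of lattice dynamics in \cite{HHKL}. Preparing states of fields from an ultralocal state is the idea of \cite{HOVV}. The chiral obstruction is a relative of the lattice results \cite{NN,Re}, and Baire category arguments for cyclic vectors go back to \cite{DM}, see also \cite{Sa1}.

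\subsection{Plan of the paper}
Section \ref{sec2} describes the fields and their states. In Section \ref{sec3} we construct exact pseudodifferential projections with small support. The main theorem is proved in Section \ref{sec4}, and chiral fields are treated in Section \ref{sec5}. Section \ref{sec6} deals with locally prescribed states and with the Reeh--Schlieder property. The appendix contains a commutator estimate.

\subsection{Notations}
\subsubsection{Kernels}
We identify an operator $A$ on $\Sigma$ with its Schwartz kernel, so that $\supp A\subset\Sigma\times\Sigma$. We write $A\equiv B$ if $A-B$ has a smooth kernel. A closed subset of $\Sigma\times\Sigma$ is \emph{proper} if its two projections to $\Sigma$ are proper maps. Scalar products are antilinear on the left, and $|f)(g|$ is the operator $u\mapsto(g|u)f$.

\subsubsection{Pseudodifferential operators}
$\Psi^m$ is the space of classical, \emph{properly supported} pseudodifferential operators of order $m$ on sections of a Hermitian bundle over $\Sigma$, see \cite[Sect.~18.1]{H}. Principal symbols of order $0$ are viewed as sections over the cosphere bundle $S^*\Sigma$. Families in $\Psi^m$ are smooth in their parameters, with supports which are proper locally uniformly in the parameters. For families, $\equiv$ includes smoothness in the parameters. All projections are orthogonal.

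\section{Dirac fields and their quantization}\label{sec2}

\subsection{Dirac operators}
Let $(M,g)$ be a connected globally hyperbolic spacetime of dimension $1+d\geq 2$ and signature $(-,+,\dots,+)$, with a given spin structure and spinor bundle $S(M)$. Let $V\neq0$ be a Hermitian bundle over $M$ with a unitary connection. The bundle $S(M)\otimes V$ carries a Clifford multiplication $\gamma$, a Hermitian form $\beta$ and a connection $\nabla$ compatible with both. We have
\[
\gamma(v)^2=g(v,v),\qquad\gamma(v)^*\beta=-\beta\gamma(v),
\]
and $\ii\beta\gamma(v)>0$ for $v$ timelike and future directed. A \emph{Dirac operator} is an operator
\[
D=g^{ab}\gamma(e_a)\nabla_{e_b}+m,
\]
where $m$ is a smooth endomorphism with $m^*\beta=\beta m$. The operators of \cite{GS} correspond to $d$ odd and $V=M\times\cc$.

\begin{definition}
The \emph{Dirac field} is given by the equation $D\psi=0$ for sections of $E=S(M)\otimes V$.

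Let $d$ be odd, so that $S(M)=S_L\oplus S_R$, let $V=V_L\oplus V_R$ be an orthogonal splitting, and set
\[
E=(S_L\otimes V_L)\oplus(S_R\otimes V_R),\qquad E'=(S_R\otimes V_L)\oplus(S_L\otimes V_R).
\]
If $D$ maps sections of $E$ to sections of $E'$, the equation $D\psi=0$ for sections of $E$ defines a \emph{chiral field}.
\end{definition}
For example, $V_R=0$ and $m=0$ give a Weyl field. Unless otherwise stated, what follows applies to both kinds of fields.

\subsection{Reduction to an evolution equation}
Let $\Sigma$ be a smooth spacelike Cauchy surface. By \cite{BS} we can assume that
\[
M=\rr_t\times\Sigma,\qquad g=-N^2dt^2+h_t,
\]
where $\Sigma=\{t=0\}$ and all level sets of $t$ are Cauchy surfaces. Let $n=N^{-1}\partial_t$, and give $E$ the positive Hermitian form $\ii\beta\gamma(n)$. We identify $E$ isometrically with the pullback of its restriction to $\Sigma$, still denoted by $E$, and multiply sections by $|h_t|^{1/4}|h_0|^{-1/4}$. Then $N\gamma(n)D$ becomes
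\[
\partial_t-\ii H(t),
\]
where $H(t)$ is a family of first order differential operators on $\Sigma$. By conservation of the Dirac current, $H(t)$ is formally selfadjoint in
\[
\cH=L^2(\Sigma,dVol_{h_0};E).
\]
Its principal symbol $\sigma(t,x,k)=-N\gamma(n)\gamma(h_t^{-1}k)$ satisfies $\sigma^2=\epsilon^2$, where $\epsilon=N|k|_{h_t}$. We set
\[
p^\pm=\tfrac12(1\pm\epsilon^{-1}\sigma),\qquad p=p^+|_{t=0},
\]
and note that
\begin{equation}\label{odd}
p^\pm(t,x,k)+p^\pm(t,x,-k)=1 .
\end{equation}
The characteristic set is $\cN=\cN^+\cup\cN^-$, where
\[
\cN^\pm=\{(t,x,\tau,k)\in T^*M: k\neq0,\ \tau=\pm\epsilon(t,x,k)\}.
\]

The Cauchy evolution $U(t,s)$ is unitary on $\cH$. By finite propagation speed and global hyperbolicity it is properly supported, locally uniformly in $(t,s)$. It acts on $\coinf$, $C^\infty$, $\mathcal E'$ and $\mathcal D'$, smoothly in $(t,s)$. As a distribution on $M\times M$ it is the causal propagator, up to smooth bundle isomorphisms, so that
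\begin{equation}\label{wfU}
\WF(U)'\subset\cN\times\cN,
\end{equation}
see \cite[Sect.~3.3]{GS}, \cite{IS}. For a chiral field, $E'=E^\perp$, and the Hamiltonian of the Dirac field preserves sections of $E$, hence also of $E'$. Thus $H(t)$ and $U(t,s)$ are direct summands of the corresponding operators for the Dirac field.

\subsection{Hadamard states}
The field algebra is the CAR $*$-algebra generated by $\psi(f),\psi^*(f)$ for $f\in\coinf(\Sigma;E)$, with $[\psi(f),\psi^*(f')]_+=(f|f')$. States correspond to pairs of operators $c^\pm\geq0$ on $\cH$ with $c^++c^-=1$, called \emph{covariances}, through
\[
\omega(\psi(f)\psi^*(f'))=(f|c^+f'),\qquad\omega(\psi^*(f')\psi(f))=(f|c^-f').
\]
The state is pure if and only if $c^+$ is a projection, see \cite[Sect.~17.2]{DG}. The Cauchy surface covariances of \cite{GS} are $\lambda_\Sigma^\pm=\ii\gamma(n)c^\pm$. Up to smooth bundle isomorphisms, the spacetime covariances are the distributions on $M\times M$ given by
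\begin{equation}\label{Lambda}
\Lambda^\pm(t,s)=U(t,0)c^\pm U(0,s).
\end{equation}

\begin{definition}
A state is a \emph{Hadamard state} if $\WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm$. It has \emph{range} $\cU$, where $\cU$ is a neighborhood of the diagonal in $\Sigma\times\Sigma$, if $\supp c^\pm\subset\cU$.
\end{definition}
The equivalence with the usual form of the Hadamard condition is shown in \cite[Sect.~3.3]{GS}.

\section{Pseudodifferential projections with small support}\label{sec3}
In this section $\Sigma$ can be any Riemannian manifold of dimension $d$, and $E$ any Hermitian bundle over it.

\subsection{Layers}
\begin{definition}
A \emph{layer} is a unitary operator $G=1+\sum_\alpha C_\alpha$, where $C_\alpha\in\Psi^0$ has compact support in $O_\alpha\times O_\alpha$, and $(O_\alpha)$ is a locally finite family of pairwise disjoint, relatively compact open sets. It has \emph{range} $\cV$ if the $O_\alpha$ can be chosen with $O_\alpha\times O_\alpha\subset\cV$.
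\end{definition}
A layer belongs to $\Psi^0$, and its adjoint is a layer of the same range.

\begin{lemma}\label{flow}
Let $(O_\alpha)$ be as above and $K_\alpha\subset O_\alpha$ be compact. Let $B_\alpha(s)\in\Psi^0$, $s\in[0,1]$, be selfadjoint families supported in $K_\alpha\times K_\alpha$. Then there is a family of layers $G(s)$, associated to the sets $O_\alpha$, such that
\[
\partial_sG=\ii\sum\nolimits_\alpha B_\alpha G,\qquad G(0)=1 .
\]
\end{lemma}
\begin{proof}
The $B_\alpha$ act in mutually orthogonal subspaces, so it suffices to treat one operator $B$, supported in $K\times K$. By doubling a compact neighborhood of $K$ with smooth boundary, we can assume that $\Sigma$ is closed. The Dyson series for $G(s)$ and $G(s)^{-1}$ converge in norm on every Sobolev space. The operator $G(s)$ is unitary, and $G(s)-1$ is supported in $K\times K$.

It remains to see that $G(s)$ is a family in $\Psi^0$. Let $b$ be the principal symbol of $B$. Suppose that $G^{(j)}(0)=1$ and that $\partial_sG^{(j)}-\ii BG^{(j)}\in\Psi^{-j}$, with principal symbol $e$. This holds for $j=0$ with $G^{(0)}=1$. We solve the ordinary differential equation $\partial_su-\ii bu=-e$, $u(0)=0$. Adding to $G^{(j)}$ a family in $\Psi^{-j}$ with principal symbol $u$ and vanishing at $s=0$, we obtain $G^{(j+1)}$. Asymptotic summation gives a family $G'\in\Psi^0$ with $G'(0)=1$ and $R=\partial_sG'-\ii BG'\equiv0$. Then
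\[
G'(s)-G(s)=\int_0^sG(s)G(r)^{-1}R(r)\,dr\equiv0 .\qedhere
\]
\end{proof}

\subsection{Construction of exact projections}
Two projection valued symbols on $S^*\Sigma$ are called \emph{homotopic} if they are joined by a continuous homotopy of projection valued symbols. If they are smooth, the homotopy can be chosen smooth. A smooth projection $q$ of the bundle $E$ is viewed both as an element of $\Psi^0$ and as a symbol independent of $k$.

\begin{proposition}\label{lift}
Let $P=P^*\in\Psi^0$ with $P^2\equiv P$. Assume that the principal symbol of $P$ is homotopic to a smooth bundle projection $q$. Then for every neighborhood $\cU$ of the diagonal there is a product $W=G_0\cdots G_d$ of $d+1$ layers of range $\cU$ such that
\[
WqW^*\equiv P
\]
and such that $W$, $W^*$ and $WqW^*$ are supported in $\cU$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We first lift the homotopy. Let $p_s$ be a smooth homotopy from $q$ to the principal symbol of $P$. Choose a formally selfadjoint family $F_s\in\Psi^0$ with principal symbol $2p_s-1$. After adding a family in $\Psi^{-1}$ affine in $s$, we have $F_0=2q-1$ and $F_1=2P-1$. Since $F_s^2-1\in\Psi^{-1}$, we can choose a formally selfadjoint family
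\[
\tilde F_s\sim\sum_{l\geq0}\binom{-1/2}{l}F_s(F_s^2-1)^l .
\]
Then $\tilde F_s^2\equiv1$, and $\tilde F_s\equiv F_s$ for $s=0,1$. Hence $P_s=\frac12(1+\tilde F_s)$ satisfies
\[
P_s=P_s^*,\qquad P_s^2\equiv P_s,\qquad P_0\equiv q,\qquad P_1\equiv P .
\]
Differentiating in $s$ gives $\dot P_s\equiv\dot P_sP_s+P_s\dot P_s$ and $P_s\dot P_sP_s\equiv0$. Therefore the formally selfadjoint family $A(s)=-\ii[\dot P_s,P_s]\in\Psi^0$ satisfies
\begin{equation}\label{kato}
\dot P_s\equiv\ii[A(s),P_s].
\end{equation}

\emph{Step 2.} We next choose a covering. Since $\Sigma$ is paracompact, there is a neighborhood $\cV$ of the diagonal whose $(2d+2)$-fold composition with itself lies in $\cU$. Triangulate $\Sigma$ so finely that the open star $O$ of each vertex satisfies $O\times O\subset\cV$. For $0\leq j\leq d$, let $(O_{j\alpha})_\alpha$ be the open stars, in the barycentric subdivision, of the barycenters of the $j$-simplices. These sets form a locally finite covering by relatively compact sets, with $O_{j\alpha}\times O_{j\alpha}\subset\cV$. For fixed $j$ they are pairwise disjoint.

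Let $\varphi_{j\alpha}\in\coinf(O_{j\alpha})$ be a partition of unity, and let $\chi_{j\alpha}\in\coinf(O_{j\alpha})$ be real and equal to $1$ near $\supp\varphi_{j\alpha}$. We set
\[
A_{j\alpha}=\tfrac12(\varphi_{j\alpha}A+A\varphi_{j\alpha}),\qquad A_j=\sum\nolimits_\alpha A_{j\alpha},
\]
so that $A=A_0+\dots+A_d$.

\emph{Step 3.} We construct by induction families of layers $G_j(s)$ of range $\cV$ such that $W_j=G_0\cdots G_j$ satisfies
\begin{equation}\label{ind}
\partial_sW_j\equiv\ii(A_0+\dots+A_j)W_j,\qquad W_j(0)=1 .
\end{equation}
We start from $W_{-1}=1$. Given $W_{j-1}$, set
\[
B_{j\alpha}=\chi_{j\alpha}W_{j-1}^*A_{j\alpha}W_{j-1}\chi_{j\alpha}.
\]
By pseudolocality, $B_{j\alpha}\equiv W_{j-1}^*A_{j\alpha}W_{j-1}$. The supports on both sides form locally finite families, so $\sum_\alpha B_{j\alpha}\equiv W_{j-1}^*A_jW_{j-1}$. Let $G_j$ be obtained from the $B_{j\alpha}$ by Lemma \ref{flow}. Then
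\[
\partial_s(W_{j-1}G_j)\equiv(\partial_sW_{j-1})G_j+\ii A_jW_{j-1}G_j,
\]
which proves \eqref{ind}.

By \eqref{kato} and \eqref{ind},
\[
\partial_s(W_d^*P_sW_d)\equiv W_d^*\big(\dot P_s-\ii[A,P_s]\big)W_d\equiv0 .
\]
Thus $W=W_d(1)$ satisfies $W^*PW\equiv q$. The operators $G_j$ and $G_j^*$ are properly supported in $\cV$, and $q$ is supported on the diagonal. The statement on supports follows from the choice of $\cV$.
\end{proof}

\section{Pure Hadamard states for Dirac fields}\label{sec4}

\subsection{Approximate projections}\label{sec-approx}
The following lemma is the symbolic part of \cite[Prop.~6.8]{GS}. We give a proof which uses no functional calculus.

\begin{lemma}\label{adiab}
There are formally selfadjoint families $P^\pm(t)\in\Psi^0$, $t\in\rr$, with principal symbols $p^\pm$, such that
\[
P^++P^-=1,\qquad(P^\pm)^2\equiv P^\pm,\qquad P^\pm(t)U(t,s)\equiv U(t,s)P^\pm(s).
\]
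\end{lemma}
\begin{proof}
Let $\delta$ be the derivation $\partial_t-\ii[H(t),\,\cdot\,]$. Suppose that $P=P^*$ has principal symbol $p^+$ and that, for some $j\geq1$,
\[
A=P^2-P\in\Psi^{-j},\qquad B=\delta P\in\Psi^{1-j}.
\]
For $j=1$ these conditions are automatic. Let $a,b$ be the principal symbols of $A,B$, which are selfadjoint. Since $[A,P]=0$, the symbol $a$ commutes with $p^+$, hence with $\sigma$. Taking the symbol of order $1-j$ in $\delta A=BP+PB-B$ gives $bp^++p^+b=b$, so $b$ anticommutes with $\sigma$. It follows that
\[
r=(1-2p^+)a-\tfrac{\ii}{2}\sigma^{-1}b
\]
is selfadjoint, homogeneous of degree $-j$, and satisfies
\[
a+p^+r+rp^+-r=0,\qquad b-\ii[\sigma,r]=0 .
\]
Adding to $P$ a formally selfadjoint family with principal symbol $r$ thus replaces $j$ by $j+1$. By asymptotic summation we obtain $P^+$ with $(P^+)^2\equiv P^+$ and $\delta P^+\equiv0$. We set $P^-=1-P^+$. Finally,
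\[
P^\pm(t)U(t,s)-U(t,s)P^\pm(s)=\int_s^tU(t,t')(\delta P^\pm)(t')U(t',s)\,dt'\equiv0.\qedhere
\]
\end{proof}

\subsection{The Hadamard condition on a Cauchy surface}
\begin{proposition}\label{crit}
A state is a Hadamard state if and only if $c^+\equiv P^+(0)$.
\end{proposition}
\begin{proof}
Let $c^\pm\equiv P^\pm(0)$ be formally selfadjoint with $c^++c^-=1$, but not necessarily positive. Define $\Lambda^\pm$ by \eqref{Lambda}. With operators acting in the first variable and $D_t=-\ii\partial_t$, we have $(D_t-H)\Lambda^\pm=0$. Moreover $P^\mp\Lambda^\pm$ is smooth by Lemma \ref{adiab}. Hence $Q^\pm\Lambda^\pm$ is smooth, where
\[
Q^\pm=D_t-H+2HP^\mp
\]
has principal symbol $\tau-\sigma+2\sigma p^\mp=\tau\mp\epsilon$.

Let $(X,X')\in\WF(\Lambda^\pm)'$, with $X=(t,x,\tau,k)$ outside the zero section $o$. The differential equation gives $X\in\cN$, so $k\neq0$. As in the proof of \cite[Prop.~6.8]{GS}, the composition of $Q^\pm$ with a microlocal cutoff to $\{k\neq0\}$ is a pseudodifferential operator on $M\times M$, see also \cite[Thm.~18.1.35]{H}. Microlocal elliptic regularity gives $X\in\cN^\pm$. Since $\Lambda^\pm$ is Hermitian, the same holds for $X'$, and
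\[
\WF(\Lambda^\pm)'\subset(\cN^\pm\cup o)\times(\cN^\pm\cup o).
\]
The wavefront sets of $\Lambda^+$ and $\Lambda^-$ are therefore disjoint, so both lie in that of $\Lambda^++\Lambda^-=U$. By \eqref{wfU} we get $\WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm$. This proves that the condition is sufficient.

The argument applies in particular to $\Lambda_P^\pm=U(t,0)P^\pm(0)U(0,s)$. If $\Lambda^\pm$ come from a Hadamard state, then $\Lambda^+-\Lambda_P^+=\Lambda_P^--\Lambda^-$ has empty wavefront set. Restricting to $t=s=0$ gives $c^+\equiv P^+(0)$.
\end{proof}

\subsection{Pure Hadamard states of short range}
\begin{theorem}\label{main}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $1+d\geq2$ with a spin structure, $D$ a Dirac operator, $\Sigma$ a smooth spacelike Cauchy surface, and $\cU$ a neighborhood of the diagonal in $\Sigma\times\Sigma$. Then there is a product $W$ of $d+1$ layers of range $\cU$ such that
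\[
c^\pm=W\,\frac{1\pm\ii\gamma(n)}{2}\,W^*\in\Psi^0
\]
are the covariances of a pure Hadamard state of range $\cU$ for the Dirac field.
\end{theorem}
\begin{proof}
The endomorphism $\Gamma=\ii\gamma(n)$ of $E$ is selfadjoint, satisfies $\Gamma^2=1$ and anticommutes with $2p-1$. Therefore
\begin{equation}\label{rot}
\tfrac12\big(1+\cos\theta\,\Gamma+\sin\theta\,(2p-1)\big),\qquad0\leq\theta\leq\pi/2,
\end{equation}
is a homotopy of projections from $q=\frac12(1+\Gamma)$ to $p$. Prop.~\ref{lift}, applied to $P^+(0)$, gives a projection $c^+=WqW^*\equiv P^+(0)$ supported in $\cU$. The associated pure state is Hadamard by Prop.~\ref{crit}.
\end{proof}

By Lemma \ref{adiab}, the covariances $U(t,0)c^\pm U(0,t)$ of this state on the other time slices also belong to $\Psi^0$. When the hypotheses of \cite{GS} hold, Prop.~\ref{crit} shows that $c^\pm$ differ from the projections constructed there by smooth kernels.

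The number of layers cannot be reduced.
\begin{proposition}
There is a neighborhood $\cV$ of the diagonal with the following property. If $q$ is a bundle projection, $W$ is a product of $l$ layers of range $\cV$, and $c^+=WqW^*$ defines a Hadamard state, then $l\geq d+1$.
\end{proposition}
\begin{proof}
Fix a closed coordinate cube in $\Sigma$, and let $\cV$ be the complement of the set of pairs of points lying on opposite faces. Suppose that $x$ belongs to none of the open sets of the $l$ layers. Then the principal symbol of $W$ at $x$ is $1$, so $p(x,k)=q(x)$ for all $k$, which contradicts \eqref{odd}. These open sets therefore cover the cube, with multiplicity at most $l$, and none of them meets two opposite faces. Lebesgue's covering theorem gives $l\geq d+1$.
\end{proof}

\begin{remark}
One could try to shorten the range, at the cost of purity, by replacing $c^+$ with $\sum u_ic^+u_i$, where $\sum u_i^2=1$. A formula of this type is proposed at the end of Sect.~7 of the arXiv version of \cite{GS}. For $d\geq2$ it does not preserve the Hadamard condition. Indeed,
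\[
\sum\nolimits_iu_ic^+u_i-c^+=-\tfrac12\sum\nolimits_i[u_i,[u_i,c^+]]
\]
has the symbol $r=\frac12\sum_i(du_i\cdot\partial_k)^2p$ in order $-2$, and
\[
prp=-\tfrac14\sum\nolimits_i\big|(du_i\cdot\partial_k)(k/|k|)\big|^2\,p .
\]
This vanishes identically only if all the $u_i$ are constant, and the claim follows from Prop.~\ref{crit}.
\end{remark}

\section{Pure Hadamard states for chiral fields}\label{sec5}
In this section we consider a chiral field. The endomorphism $\Gamma$ no longer preserves $E$, so the homotopy \eqref{rot} is not available.

\subsection{Existence of Hadamard states}
\begin{proposition}\label{exist}
Every chiral field has Hadamard states of any prescribed range, and it has pure Hadamard states.
\end{proposition}
\begin{proof}
Apply Thm.~\ref{main} to the Dirac field on $E\oplus E'$, and let $c\in\Psi^0$ be the compression of its covariance $c^+$ to $L^2(\Sigma;E)$. Then $0\leq c\leq1$ and $\supp c\subset\cU$. Since the evolution preserves the splitting, $c$ defines a Hadamard state of the chiral field.

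By Prop.~\ref{crit}, $R=c-c^2$ is smoothing, and it is properly supported. Expanding at $\lambda=0$ and $\lambda=1$, we see that on $[0,1]$
\[
1_{]1/2,1]}(\lambda)=\lambda+(2\lambda-1)(\lambda-\lambda^2)+(\lambda-\lambda^2)^2f(\lambda)
\]
with $f$ bounded. The operator $Rf(c)R$ is continuous from $\mathcal E'$ to $C^\infty$. Hence the projection $1_{]1/2,1]}(c)=c+(2c-1)R+Rf(c)R$ differs from $c$ by a smooth kernel, and defines a pure Hadamard state.
\end{proof}

\subsection{Deformation of the principal symbol}
Let $S$ be the restriction of $S_L$ to $\Sigma$, which has rank $2^{(d-1)/2}$. We identify $T\Sigma$ with $T^*\Sigma$ and set
\[
\alpha(x,k)=-\gamma(n)\gamma(k)|_{S_x},\qquad p_S=\tfrac12(1+|k|^{-1}\alpha).
\]
Then $\alpha=\alpha^*$, $\alpha^2=|k|^2$, and $S_x$ is an irreducible Clifford module. The map $\Gamma$ is unitary from $S_L$ to $S_R$ and anticommutes with $\sigma$. So over $\Sigma$ we can write
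\begin{equation}\label{pchiral}
E=S\otimes(V_L\oplus V_R),\qquad p=(p_S\otimes1_{V_L})\oplus\big((1-p_S)\otimes1_{V_R}\big).
\end{equation}
The bundles $V_L,V_R$ are \emph{stably isomorphic} if $V_L\oplus\cc^l\simeq V_R\oplus\cc^l$ for some $l$. It is equivalent to require this over $M$ or over $\Sigma$.

\begin{proposition}\label{homot}
If $V_L$ and $V_R$ are stably isomorphic, then $p$ is homotopic to the projection $q$ onto $S\otimes V_L$.
\end{proposition}
\begin{proof}
\emph{Step 1.} Assume that $V_L\simeq V_R$, and let $u:V_L\to V_R$ be unitary. The selfadjoint involution $1_S\otimes\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$ anticommutes with both $2p-1$ and $2q-1$. Two rotations of the form \eqref{rot} then join $p$ to $q$. This settles the case where the common rank $v$ of $V_L,V_R$ is $1$, since stably isomorphic bundles have isomorphic determinants.

\emph{Step 2.} Let $v\geq2$. Let $p',q'$ be the projections defined like $p,q$ for the pair $(\cc^l,\cc^l)$. Step 1, applied to $(V_L\oplus\cc^l,V_R\oplus\cc^l)$ and to $(\cc^l,\cc^l)$, shows that $p\oplus p'$ is homotopic to $q\oplus q'$, and $p'$ to $q'$. Hence $p\oplus q'$ is homotopic to $q\oplus q'$.

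Let $r=2^{(d-1)/2}v$ and $r'=2^{(d-1)/2}l$. The last homotopy is a section over $S^*\Sigma\times[0,1]$ of a bundle whose fiber is the Grassmannian $\mathrm{Gr}_{r+r'}(\cc^{2r+2r'})$. At both ends it lies in the subbundle of projections of the form $e\oplus q'$, whose fiber is $\mathrm{Gr}_r(\cc^{2r})$. The smaller Grassmannian is the union of the Schubert cells of the larger one whose Young diagrams fit in an $r\times r$ square. All other cells have real dimension at least $2r+2$, so the pair of fibers is $(2r+1)$-connected.

The base has dimension $2d$, and $r\geq2^{(d+1)/2}\geq d$. We can therefore deform the section into the subbundle, cell by cell, keeping it fixed at both ends. The result is a homotopy from $p$ to $q$.
\end{proof}

\subsection{An index of families}
We use the following standard facts, see \cite{At,Ja}. Since $\Sigma$ is a connected, finite dimensional CW complex, $K(\Sigma)=[\Sigma,\zz\times BU]$ is the Grothendieck ring of complex vector bundles over $\Sigma$. Two bundles have the same class if and only if they are stably isomorphic. Classes of rank $0$ are nilpotent, so classes of rank $\pm1$ are invertible.

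A norm continuous family of Fredholm operators parametrized by $\Sigma$ has an index in $K(\Sigma)$, whose rank is the usual index. It is homotopy invariant, additive under direct sums and products, and zero for invertible families. Tensoring the family with a vector bundle multiplies the index by the class of that bundle.

Choose a continuous function $\rho>0$ on $\Sigma$, smaller than the injectivity radius of $h_0$, such that $\{(x,\exp_xz):|z|\leq\rho(x)\}$ is proper. Embed $S$ isometrically in a trivial bundle $\Sigma\times\cc^\kappa$, and set
\[
b_x(y)=\begin{cases}\big(-\ee^{\ii\pi\alpha(x,z)/\rho(x)}\big)\oplus1_{S_x^\perp}&\hbox{if }y=\exp_xz,\ |z|\leq\rho(x),\\1&\hbox{otherwise.}\end{cases}
\]
Then $b:\Sigma\times\Sigma\to U(\kappa)$ is continuous, and $b-1$ has proper support.

Let $F$ be a Hermitian bundle over $\Sigma$, and let $Q\in\Psi^0$ act on $F$, with a projection valued principal symbol $e$. On $L^2(\Sigma;F)\otimes\cc^\kappa$ we consider the norm continuous families
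\[
T_x=1+Q(b_x-1),\qquad T'_x=1+Q(b_x^*-1).
\]
Since $b_x$ is unitary,
\begin{equation}\label{TT}
T_xT'_x=1+(Q^2-Q)(b_x-1)(b_x^*-1)+Q[b_x,Q](b_x^*-1),
\end{equation}
and the same holds for $T'_xT_x$ with $b_x$ and $b_x^*$ exchanged. The last two terms are compact, so $T_x$ is Fredholm. We denote the index of the family by $I(e)\in K(\Sigma)$. By linear interpolation it depends on $Q$ only through $e$.

\begin{proposition}\label{index}
One has $I(p)=([V_L]-[V_R])\,I(p_S)$, and $I(p_S)$ is invertible.
\end{proposition}
\begin{proof}
The product of the families associated to $Q$ and $1-Q$ equals $b_x$ modulo compact operators. Hence $I(1-e)=-I(e)$.

Next let $V'$ be the range of a smooth projection $\varpi:\Sigma\to M_l(\cc)$. Then $I(e\otimes1_{V'})$ is the index of the family obtained from $T_x$ by replacing $b_x(y)$ with the unitary $1+(b_x(y)-1)\otimes\varpi(y)$. In this expression we replace $\varpi(\exp_xz)$ by $\varpi(\exp_xsz)$, $s\in[0,1]$. By \eqref{TT} this gives a homotopy of Fredholm families. At $s=0$ we obtain
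\[
T_x\otimes\varpi(x)+1\otimes(1-\varpi(x)),
\]
so $I(e\otimes1_{V'})=[V']I(e)$. The first statement now follows from \eqref{pchiral}.

It remains to compute the rank of $I(p_S)$. Fix $x$. Modulo compact operators, $T_x-1$ is supported near the closed ball of center $x$ and radius $\rho(x)$. We transplant a neighborhood of this ball to the sphere $\mathbb S^d$ and extend the metric. There $T_x$ equals $\Pi b_x\Pi+1-\Pi$ modulo compact operators, where $\Pi$ is the positive spectral projection of the spin Dirac operator, for a suitable orientation. By the index theorem for Toeplitz operators \cite{BD}, its index is, up to sign, the class of $b_x$ in $\pi_d(U)=\zz$. After collapsing the complement of the ball to a point, $b_x$ is a stabilization of the map $\mathbb S^d\ni(z_0,z)\mapsto z_0+\ii\alpha(x,z)$. This map generates $\pi_d(U)$, because $S_x$ is irreducible \cite{ABS}. So $I(p_S)$ has rank $\pm1$.
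\end{proof}

\subsection{Characterization of fields with short range pure states}
\begin{theorem}\label{chiral}
There is a neighborhood $\cU_0$ of the diagonal in $\Sigma\times\Sigma$, independent of $V_L$, $V_R$ and $m$, such that for a chiral field the following are equivalent:
\begin{enumerate}
\item for every neighborhood $\cU$ of the diagonal there is a pure Hadamard state of range $\cU$;
\item there is a pure Hadamard state of range $\cU_0$;
\item $V_L$ and $V_R$ are stably isomorphic.
\end{enumerate}
If they hold, one can take $c^+=WqW^*$ in {\rm(1)}, where $q$ is the projection onto $S_L\otimes V_L$ and $W$ is a product of $d+1$ layers of range $\cU$.
\end{theorem}
\begin{proof}
Let $\delta=(32\kappa^2)^{-1}$. Since $b-1$ is continuous with proper support, the set
\[
\{(y,y'):\sup\nolimits_x\|b_x(y)-b_x(y')\|<\delta\}
\]
is a neighborhood of the diagonal. Let $\cU_0$ be a proper neighborhood of the diagonal contained in it.

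The implication (3)$\Rightarrow$(1) and the last statement follow from Props.~\ref{homot}, \ref{lift} and \ref{crit}. The implication (1)$\Rightarrow$(2) is clear.

Assume (2). By Prop.~\ref{crit}, $c^+$ belongs to $\Psi^0$ and has principal symbol $p$, so we can compute $I(p)$ with $Q=c^+$. Applying Lemma \ref{comm} to the real and imaginary parts of the entries of $b_x$, we get
\[
\|[b_x,c^+]\|=\|[b_x^*,c^+]\|\leq8\kappa^2\delta=\tfrac14 .
\]
Since $Q^2=Q$, \eqref{TT} gives $\|T_xT'_x-1\|\leq\frac12$ and $\|T'_xT_x-1\|\leq\frac12$. Thus every $T_x$ is invertible, and $I(p)=0$. By Prop.~\ref{index}, $[V_L]=[V_R]$.
\end{proof}

For $d\leq3$, complex bundles over $\Sigma$ are classified by their rank and their first Chern class in $H^2(\Sigma;\zz)$, which gives the criterion stated in the introduction. The theorem makes no claim about states which are not gauge invariant or not quasi-free.

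\section{Correlations of pure Hadamard states}\label{sec6}

\subsection{Locally prescribed states}
Conjugation by $W$ turns the Hadamard covariances into the operators $a\equiv q$ with $0\leq a\leq1$. Since $q$ commutes with cutoff functions, these can be localized.

\begin{theorem}\label{glue}
Consider a Dirac field, or a chiral field with $V_L$ and $V_R$ stably isomorphic. Let $O_1,\dots,O_l\subset\Sigma$ be disjoint open sets, $K_i\subsetneq O_i$ compact sets, and $c_i^\pm$ the covariances of Hadamard states, pure or not. Then for every neighborhood $\cU$ of the diagonal there is a pure Hadamard state with $c^\pm\in\Psi^0$ and
\[
c^\pm=c_i^\pm\ \hbox{ near }K_i\times K_i,\qquad\supp c^\pm\subset\cU\cup\bigcup\nolimits_i(O_i\times O_i).
\]
\end{theorem}
\begin{proof}
\emph{Step 1.} Choose closed coordinate cubes $B_i\subset O_i\setminus K_i$. Choose $\chi_i\in\coinf(O_i\setminus B_i;[0,1])$ equal to $1$ near a compact neighborhood $K_i'$ of $K_i$, and set $L_i=B_i\cup\supp\chi_i$. Let $q$ be as in the proof of Thm.~\ref{main} or in Prop.~\ref{homot}. Note that $q$ and $1-q$ have positive rank.

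By Prop.~\ref{lift} we find $W$ with $WqW^*\equiv P^+(0)$ and $\supp WqW^*\subset\cU$. We take the supports of $W,W^*$ so close to the diagonal that $W$ maps sections supported in $L_i$ to sections supported in $O_i$, and $\chi_iW^*f=W^*f$ whenever $\supp f\subset K'_i$. Set
\[
a_i=\chi_iW^*c_i^+W\chi_i+(1-\chi_i^2)q .
\]
Then $0\leq a_i\leq1$. By Prop.~\ref{crit}, $a_i-q=\chi_i(W^*c_i^+W-q)\chi_i$ has a smooth kernel, supported in $(\supp\chi_i)^2$.

\emph{Step 2.} We purify $a_i$ by the doubling formula of \cite{PS}, placing the auxiliary modes in $B_i$. We drop the index $i$. The operator $R=a-a^2\geq0$ has a smooth kernel supported in $(\supp\chi)^2$, and commutes with $a$. So $(\Ker R)^\perp$ has a finite or countable orthonormal basis $(\phi_j)_{j\geq1}$ with $a\phi_j=\lambda_j\phi_j$. We order it so that the eigenvalues $\mu_j=\lambda_j(1-\lambda_j)>0$ of $R$ decrease. As $R$ is smoothing and compactly supported, $\mu_j=O(j^{-\infty})$.

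The sections $\phi_j=\mu_j^{-1}R\phi_j$ are supported in $\supp\chi$, and all their Sobolev norms are $O(\mu_j^{-1})$. Interpolating between $L^2$ and $H^{4s}$ gives
\begin{equation}\label{phij}
\|\phi_j\|_{H^s}\leq C_s\mu_j^{-1/4},\qquad s\geq0 .
\end{equation}

Set $\nu_j=1$ if $\lambda_j\leq\frac12$ and $\nu_j=0$ otherwise, so that $|1-\lambda_j-\nu_j|\leq2\mu_j$. Write $B=[-1,1]^d$ in coordinates. Let $e_0,e_1$ be smooth unit sections over $B$ with $qe_\nu=\nu e_\nu$, and let $\varphi\in\coinf(]-1,1[^d)$ be real with $\sum_{z\in\zz^d}\varphi(x+z)^2=1$. The sections
\[
\eta_j=|h_0|^{-1/4}\varphi(x)\,\ee^{2\pi\ii jx_1}e_{\nu_j}
\]
are orthonormal and lie in $\Ker R$. They satisfy $a\eta_j=\nu_j\eta_j$ and $\|\eta_j\|_{H^s}\leq C_sj^s$. We set
\[
\Pi=a+\sum_j\Big(\mu_j^{1/2}\big(|\phi_j)(\eta_j|+|\eta_j)(\phi_j|\big)+(1-\lambda_j-\nu_j)|\eta_j)(\eta_j|\Big).
\]
By \eqref{phij} the series converges in $C^\infty$. Hence $\Pi-q$ has a smooth kernel supported in $L\times L$. On the span of $\phi_j,\eta_j$, the operator $\Pi$ is the projection
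\[
\begin{pmatrix}\lambda_j&\mu_j^{1/2}\\\mu_j^{1/2}&1-\lambda_j\end{pmatrix}.
\]
The orthogonal complement of all these vectors is invariant under $a$ and contained in $\Ker R$, so there $\Pi=a=a^2$. Thus $\Pi$ is a projection.

\emph{Step 3.} Since the $L_i$ are disjoint, $q+\sum_i(\Pi_i-q)$ is a projection. Therefore
\[
c^+=W\Big(q+\sum\nolimits_i(\Pi_i-q)\Big)W^*\equiv P^+(0)
\]
defines a pure Hadamard state, with the required support. If $f,f'$ are supported in $K_i'$, then
\[
(f|c^+f')=(W^*f|a_iW^*f')=(f|c_i^+f').\qedhere
\]
\end{proof}

If $\cU$ does not meet $K_i\times K_j$ for $i\neq j$, this state has no correlations between different $K_i$.

\subsection{The Reeh--Schlieder property}
We return to an arbitrary Dirac or chiral field. For $\cO\subset M$ open, let
\[
\cH(\cO)=\Big\{\int U(0,s)v(s)\,ds:\ v\in\coinf(\cO;E)\Big\}\subset\coinf(\Sigma;E).
\]
The local field algebra $\mathfrak A(\cO)$ is generated by $\psi(f),\psi^*(f)$ for $f\in\cH(\cO)$. A state has the \emph{Reeh--Schlieder property} if its GNS vector $\Omega$ is cyclic for $\mathfrak A(\cO)$, for every nonempty open set $\cO$.

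\begin{lemma}\label{cyclic}
If a state is pure and $c^\pm\cH(\cO)$ is dense in $c^\pm\cH$ for both signs, then $\Omega$ is cyclic for $\mathfrak A(\cO)$.
\end{lemma}
\begin{proof}
The GNS space is the fermionic Fock space over $c^+\cH\oplus\overline{c^-\cH}$. The element $\psi^*(f)+\psi(f')$ acts as the creation operator of $c^+f\oplus\overline{c^-f'}$ plus an annihilation operator. For $f,f'\in\cH(\cO)$ these vectors are dense in the one-particle space. So if the closure of $\mathfrak A(\cO)\Omega$ contains all vectors with at most $j$ particles, it also contains those with $j+1$ particles.
\end{proof}

\begin{lemma}\label{packet}
Consider a pure Hadamard state, a nonempty open set $\cO\subset M$, and one of the signs $\pm$. There are unit vectors $g_\lambda\in\cH(\cO)$, defined for large $\lambda$ and supported in a fixed compact set, such that every $C^j$ norm of $g_\lambda$ is polynomially bounded in $\lambda$ and
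\[
\|c^\pm g_\lambda\|=O(\lambda^{-\infty}).
\]
\end{lemma}
\begin{proof}
Choose $t_0$ and a coordinate ball $B$ with $\{t_0\}\times\overline B\subset\cO$. If $w\in\coinf(B;E)$, then $U(0,t_0)w\in\cH(\cO)$. Indeed, one can take $v(s)=\varphi(s)U(s,t_0)w$, where $\int\varphi=1$ and $\varphi$ is supported close to $t_0$.

By \eqref{odd} there are $k_0\neq0$ and $u\in\coinf(B;E)$ such that $p^\mp(t_0,\cdot,k_0)u\neq0$. Let $\chi',\chi\in\coinf(B)$ with $\chi'=1$ on $\supp u$ and $\chi=1$ near $\supp\chi'$. We set
\[
Z=U(0,t_0)\chi P^\mp(t_0)\chi',\qquad\tilde g_\lambda=Z(\ee^{\ii\lambda k_0\cdot x}u)\in\cH(\cO).
\]
These sections have fixed compact support and polynomially bounded $C^j$ norms, and $\|\tilde g_\lambda\|\to\|p^\mp(t_0,\cdot,k_0)u\|>0$. By Lemma \ref{adiab} and Prop.~\ref{crit},
\[
c^\pm Z\equiv c^\pm P^\mp(0)U(0,t_0)\chi'\equiv0 .
\]
Hence $c^\pm\tilde g_\lambda=O(\lambda^{-\infty})$ uniformly on compact sets, and
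\[
\|c^\pm\tilde g_\lambda\|^2=(\tilde g_\lambda|c^\pm\tilde g_\lambda)=O(\lambda^{-\infty}).
\]
We take $g_\lambda=\tilde g_\lambda/\|\tilde g_\lambda\|$.
\end{proof}

Let $\omega_0$ be a pure Hadamard state with covariances $c_0^\pm$. We denote by $\cP(\omega_0)$ the set of pure Hadamard states such that $c^+-c_0^+$ is Hilbert--Schmidt. By Prop.~\ref{crit}, these correspond to the projections $c^+$ for which the kernel of $c^+-c_0^+$ belongs to the Fr\'echet space $(C^\infty\cap L^2)(\Sigma\times\Sigma)$. These kernels form a closed subset, so $\cP(\omega_0)$ is completely metrizable for the induced topology.

\begin{theorem}\label{RS}
For every pure Hadamard state $\omega_0$, the set of states in $\cP(\omega_0)$ with the Reeh--Schlieder property contains a dense $G_\delta$ subset of $\cP(\omega_0)$. In particular, every Dirac or chiral field on a globally hyperbolic spin spacetime has pure Hadamard states with the Reeh--Schlieder property.
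\end{theorem}
\begin{proof}
For $f\in\coinf(\Sigma;E)$, $\cO\neq\emptyset$ open and $j\geq1$, let $\mathcal G^\pm(f,\cO,j)$ be the set of states in $\cP(\omega_0)$ such that
\[
\|c^\pm(f-g)\|<1/j\quad\hbox{for some }g\in\cH(\cO).
\]
This set is open. Let us show that it is dense.

Take a state in $\cP(\omega_0)$, and write $c$ for its covariance of the chosen sign. If $cf=0$, the state already lies in $\mathcal G^\pm(f,\cO,j)$. Otherwise let $g_\lambda$ be given by Lemma \ref{packet}, and set
\[
e=\frac{cf}{\|cf\|},\qquad e_\lambda=\frac{(1-c)g_\lambda}{\|(1-c)g_\lambda\|},\qquad\theta_\lambda=\|cg_\lambda\|^{1/2}+\ee^{-\lambda}.
\]
The unit vectors $e,e_\lambda$ are orthogonal. Since $c$ is continuous from $\coinf$ to $C^\infty$, they are smooth, and each $C^\infty$ seminorm of $e_\lambda$ is polynomially bounded. As $\theta_\lambda=O(\lambda^{-\infty})$, the unit vectors
\[
e'_\lambda=\cos\theta_\lambda\,e+\sin\theta_\lambda\,e_\lambda
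\]
converge to $e$ in $C^\infty\cap L^2$. Hence the projections
\[
c_\lambda=c-|e)(e|+|e'_\lambda)(e'_\lambda|
\]
define states which converge in $\cP(\omega_0)$ to the given one. We have
\[
c_\lambda g_\lambda=c_\lambda cg_\lambda+\|(1-c)g_\lambda\|\sin\theta_\lambda\,e'_\lambda,\qquad\|c_\lambda cg_\lambda\|\leq\theta_\lambda^2 .
\]
It follows that $\theta_\lambda^{-1}c_\lambda g_\lambda\to e$, and therefore
\[
c_\lambda\big(f-\|cf\|\,\theta_\lambda^{-1}g_\lambda\big)\to0\quad\hbox{in }\cH .
\]
So for large $\lambda$ these states belong to $\mathcal G^\pm(f,\cO,j)$, which proves density.

We now intersect these sets over both signs, all $j$, all $\cO$ in a countable base of $M$, and all $f$ in a countable subset of $\coinf(\Sigma;E)$ which is dense in $\cH$. By Baire's theorem the intersection is a dense $G_\delta$ set. Its elements have the Reeh--Schlieder property by Lemma \ref{cyclic}. The last statement follows from Thm.~\ref{main} and Prop.~\ref{exist}.
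\end{proof}

\appendix
\section{}
The following estimate is familiar in coarse geometry.
\begin{lemma}\label{comm}
Let $T$ be a bounded operator on $L^2(\Sigma;E)$. Let $f$ be a bounded continuous real function with $|f(y)-f(y')|<\delta$ for $(y,y')\in\supp T$. Then $\|[T,f]\|\leq4\delta\|T\|$.
\end{lemma}
\begin{proof}
Let $\chi_j$ be the characteristic function of $\{j\delta\leq f<(j+1)\delta\}$, and let $f_0=\sum_jj\delta\chi_j$. Since $|f-f_0|\leq\delta$, we have $\|[T,f-f_0]\|\leq2\delta\|T\|$. The support condition gives $\chi_iT\chi_j=0$ for $|i-j|\geq2$, so
\[
[T,f_0]=\delta\sum\nolimits_j\chi_{j-1}T\chi_j-\delta\sum\nolimits_j\chi_{j+1}T\chi_j .
\]
By orthogonality each of the two sums has norm at most $\|T\|$.
\end{proof}

\end{document}
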